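\documentclass{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\cF{{\cal F}}
\def\cZ{{\cal Z}}
\def\cK{{\cal K}}
\def\cR{{\cal R}}
\def\Res{\mathop{\rm Res}}
\def\head#1{\vskip 0.25cm\noindent{\it #1}\par\nobreak\vskip 0.1cm}

\title{Topological B-Model and $\hat c=1$ Strings\\ at Finite Tachyon Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the exact type 0A partition function, at any radius $R\geq1$,
with RR flux and a small but finite condensate of relevant tachyon modes, is a
non-perturbative completion of a topological B-model. The genus expansion
reproduces the free energy up to an error $O(e^{-A\mu})$ for every $A<2\pi$,
and the constant $2\pi$ is optimal.
\end{abstract}

\section{Introduction}

In this note we compare two objects: the exact partition function of the
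$\hat c=1$ string in a tachyon background, and the genus expansion of a
topological B-model. The starting point is the duality proposed in
\cite{INOS,Oz} between type 0A at radius $R=1$ (we set $\alpha'=2$) and the
B-model on a deformed $Z_2$ quotient of the conifold. It is supported by the
perturbative identity
$\cF_{\rm 0A}=\cF_{c=1}(\mu+iq/2)+\cF_{c=1}(\mu-iq/2)$.
The same papers suggest that the fermionic string defines the topological
string beyond perturbation theory.

The match at $R=1$ was extended to the perturbative tachyon correlators in
\cite{HOPY}, by the method of \cite{ADKMV}. Without a tachyon background the
exact partition function is known at all radii \cite{MS}. Its relation to
topological strings is studied in \cite{DJLOV}, and the Borel transform of the
$c=1$ series in \cite{PS}. More recently, scattering in the undeformed vacuum
has been described by topological recursion, for the bosonic string in
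\cite{CER} and, with low order checks, for type 0A at zero flux in \cite{GP}.
In tachyon backgrounds, instanton corrections have been computed as formal
expansions \cite{AK,AMS}.

These results leave open whether the exact theory reduces to the B-model when
the condensate deforms the geometry by a finite amount. This does not follow
from the agreement of all correlators, because the limit $g_s\to0$ must be
exchanged with the sum over insertions. The partition function is then a sum of
complex terms as large as $e^{O(1/g_s^2)}$, and its zeros could accumulate at
zero coupling.

We show that they do not. For every $R\geq1$, with flux, and in a
$g_s$-independent neighbourhood of the origin in the space of all relevant and
marginal momentum couplings, the exact free energy exists and has the B-model
series as its asymptotic expansion. We bound the remainder at every genus, with
the optimal exponential rate. This is statement III of section 3, our main
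result. To our knowledge no such estimate was known for a two-dimensional
string in a finite tachyon background.

The identification of the coefficients with B-model amplitudes (statement I) is
an application of a theorem of \cite{ABDKS}. The closest analytic precedent is
Novak's work on the complex asymptotics of the HCIZ and BGW integrals
\cite{Novak}, where the genus cutoff is held fixed. We take from it and from
\cite{GGN} the idea of controlling low orders in the couplings by monotone
Hurwitz numbers. To this we add a bound on these numbers that is uniform in the
genus, and a resolvent argument that turns control of the first $O(1/g_s)$
orders into absence of zeros.

\section{$\hat c=1$ Strings in a Tachyon Background}

Type 0A with cosmological constant $\mu>0$ and RR flux $q$ is described by free
fermions with reflection coefficient \cite{hat}
\beq
\cR(E)=\frac{\Gamma(\frac12+\frac q2-iE)}{\Gamma(\frac12+\frac q2+iE)}\ .
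\label{refl}
\eeq
The physical flux is $q\geq0$, but we allow any real $q$. Let $t_k,\bar t_k$ be
independent complex couplings of the tachyons of momenta $\pm k/R$. The
partition function is a Toda tau function \cite{DMP,Yin}. Divided by its value
at $t=\bar t=0$, it reads
\beq
Z=\sum_\lambda s_\lambda(t)\,s_\lambda(\bar t)\prod_{\Box\in\lambda}
\frac{\cR\big(\mu+i(c(\Box)+\frac12)/R\big)}
     {\cR\big(\mu+i(c(\Box)-\frac12)/R\big)}\ .
\label{Z}
\eeq
The sum is over Young diagrams, $c(\Box)$ is the column minus the row of a box,
and $s_\lambda(t)$ is the Schur function with power sums $kt_k$. We take
(\ref{Z}) as the definition of the exact theory. Its convergence is part of
what we prove.

\head{The string coupling}

Define $m$, $g_s>0$, $\varphi\in(0,\pi)$ and the geometric couplings $T,\bar T$ by
\beq
m=\frac1R\ ,\qquad \frac q2+i\mu=\frac{e^{i\varphi}}{g_s}\ ,\qquad
(t_k,\bar t_k)=g_s^{mk-1}(T_k,\bar T_k)\ .
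\eeq
The genus expansion is taken at fixed $\varphi,T,\bar T$. The modes with $k<R$
are relevant, and $k=R$ is marginal. For a function $f$ and a parameter $\zeta$
put
\beq
\cZ[f;\zeta]=\sum_\lambda s_\lambda(T/\zeta)\,s_\lambda(\bar T/\zeta)
\prod_{\Box\in\lambda}f(\zeta c(\Box))\ .
\label{cZ}
\eeq
Then $Z=\cZ[G;g_s]$, where
\begin{gather}
G(u)=g_s^{2m}\,\gamma\Big(\frac{w_+(u)}{g_s}\Big)\,
\gamma\Big(\frac{w_-(u)}{g_s}\Big)\ ,\nonumber\\
w_\pm(u)=e^{\mp i\varphi}\pm mu\ ,\qquad
\gamma(w)=\frac{\Gamma(w+\frac{1+m}2)}{\Gamma(w+\frac{1-m}2)}\ .
\end{gather}

Let $S(v)=\frac2v\sinh\frac v2$. Stirling's series gives
\beq
\log\gamma(w)\sim m\frac{S(m\partial_w)}{S(\partial_w)}\log w
=m\log w+\sum_{j\geq1}\frac{c_j}{w^{2j}}\ ,\qquad
c_j=-\frac{B_{2j+1}(\frac{1+m}2)}{j(2j+1)}\ ,
\eeq
with $B_n$ the Bernoulli polynomials. Therefore
$\log G(u)\sim\hat\psi(u;g_s)$, where
\begin{gather}
\hat\psi(u;\zeta)=\frac{S(\zeta\partial_u)}{S(R\zeta\partial_u)}\,\psi(u)
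=\psi(u)+\sum_{j\geq1}\zeta^{2j}\psi_j(u)\ ,\nonumber\\
\psi=m\log w_++m\log w_-\ ,\qquad \psi_j=c_j\,(w_+^{-2j}+w_-^{-2j})\ .
\label{psihat}
\end{gather}
The logarithms of $w_\pm$ are principal, so $\psi(0)=0$.

\section{The Deformed Ground Ring and the B-model}

\head{The geometry}

After a rescaling by $g_s$, the ground ring relation of \cite{INOS,Oz} is
$b_{11}b_{33}=(a_{12}a_{21}+\sin\varphi)^2+\cos^2\varphi$. We deform it to
\begin{gather}
b_{11}b_{33}=\big(a_{12}a_{21}+\sin\varphi+im\,y(z)\big)^2+\cos^2\varphi\ ,
\nonumber\\
b_{33}=z^R\ ,\qquad y(z)=\sum_k k\bar T_kz^k\ ,
\label{CY}
\end{gather}
with finitely many $\bar T_k$ nonzero. The radius enters through the cover
$b_{33}=z^R$. The conic $a_{12}a_{21}={\rm const}$ degenerates over the curve
$b_{11}z^R=w_+(y)w_-(y)$. In terms of $x=-m\log b_{11}$ this curve is
\beq
x(z)=\log z-\psi(y(z))\ ,\qquad y=y(z)\ .
\label{curve}
\eeq
The differentials $dx$ and $dy$ are rational in $z$ for every real $R$.

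\head{Topological B-model}

As in \cite{BKMP,DV}, we define the B-model by the topological recursion
\cite{EO} on this curve. Set $\omega_{0,1}=y\,dx$,
$\omega_{0,2}=dz_1dz_2/(z_1-z_2)^2$, and
\begin{multline}
\omega_{g,n+1}(z_0,I)=\sum_{p:\,dx(p)=0}\Res_{z=p}
\frac{\int_{\tilde z}^z\omega_{0,2}(z_0,\cdot)}{2(y(z)-y(\tilde z))\,dx(z)}
\Big[\omega_{g-1,n+2}(z,\tilde z,I)\\
+{\sum}'\,\omega_{g_1,|I_1|+1}(z,I_1)\,\omega_{g_2,|I_2|+1}(\tilde z,I_2)\Big]\ .
\end{multline}
Here $\tilde z$ is the second point near $p$ with the same $x$. The primed sum
is over $g_1+g_2=g$ and $I_1\sqcup I_2=I$, omitting terms that contain
$\omega_{0,1}$. The couplings $T_k$ multiply $b_{11}^{k/R}=e^{-kx}$, and the
genus $g$ free energy is
\beq
\cF_g(T,\bar T)=\sum_{n\geq1}\frac1{n!}\Res_{z_1=0}\cdots\Res_{z_n=0}\
\omega_{g,n}\prod_{i=1}^n\Big(\sum_kT_ke^{-kx(z_i)}\Big)\ .
\label{Fg}
\eeq
Like $\log Z$, it vanishes at zero couplings.

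We apply the recursion for $q\neq0$ and generic $y$ of degree at least three.
The zeros of $dx$ are then simple, since $y,y',y''$ can be varied independently
at any $z\neq0$ and a double zero imposes two conditions. By statement I below,
the coefficients of (\ref{Fg}) are polynomial in $\bar T$ and smooth in
$\varphi$. This defines them for all $\bar T$, and for $q=0$, by continuity.

\head{Partition functions}

We prove the following.

\begin{itemize}

\item{} {\bf I. Perturbative duality.}
For every $R>0$ and every flux, each Taylor coefficient of $\log Z$ in
$(T,\bar T)$ has as its asymptotic expansion the corresponding coefficient of
$\sum_gg_s^{2g-2}\cF_g$.

\item{} {\bf II. Exact correlators.}
For every $R>0$ and $q>0$, each of these coefficients equals the Borel sum of
its B-model series for small $g_s>0$. Thus the B-model determines (\ref{Z}).

\item{} {\bf III. Finite condensate.}
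Fix $R\geq1$, $0<\kappa\leq1$ and $0<A<2\pi$. There are $\epsilon>0$ and $C$,
depending only on $R,\kappa,A$, with the following property. Let $\mu\geq1$ and
$g_s\mu\geq\kappa$. Let $|T_k|,|\bar T_k|\leq\epsilon$ for $k\leq R$, and
$T_k=\bar T_k=0$ for $k>R$. Then (\ref{Z}) converges absolutely, $Z\neq0$, the
series (\ref{Fg}) converges for every $g$, and for all $n\geq0$
\beq
\Big|\log Z-\sum_{g<n}g_s^{2g-2}\cF_g\Big|\ \leq\
\frac{C}{g_s^2}\,\frac{(2n)!}{(A\mu)^{2n}}\ .
\label{main}
\eeq
For $n=\lfloor A\mu/2\rfloor$ the right hand side is $O(\mu^{5/2}e^{-A\mu})$.
If $R>1$ and $q=0$, no bound of the form (\ref{main}) holds with $A>2\pi$.

\end{itemize}

The condition $g_s\mu=\sin\varphi\geq\kappa$ allows any flux $q=O(\mu)$,
including $q=0$. By Cauchy's formula, (\ref{main}) also controls the
correlators of the modes $k\leq R$ in the background. Some restriction on
$\epsilon$ is necessary. At $R=1$ the normalization of the $z$-measures
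\cite{BO} gives $\log Z=g_s^{-2}\log(1+T_1\bar T_1)$, which is singular at
$T_1\bar T_1=-1$.

\head{Proof of I}

We use the following case of the theorem on weighted double Hurwitz numbers in
section 6 of \cite{ABDKS}. Let $\psi(u)=\alpha^{-1}\sum_i\log(1-u/u_i)$ with
distinct $u_i\neq0$, and let
$\hat\psi=S(\zeta\partial_u)S(\alpha\zeta\partial_u)^{-1}\psi$.
Let $y$ be a generic polynomial as in (\ref{CY}), and write
$\log\cZ[e^{\hat\psi};\zeta]=\sum_g\zeta^{2g-2}F_g$ as a formal series. Then
the differentials of the curve (\ref{curve}) have the expansion in $X=e^x$ at
$z=0$
\beq
\omega_{g,n}-\delta_{g,0}\delta_{n,2}\frac{dX_1dX_2}{(X_1-X_2)^2}
=\sum_{k_1,\dots,k_n\geq1}
\frac{\partial^nF_g}{\partial T_{k_1}\cdots\partial T_{k_n}}\Big|_{T=0}
\prod_iX_i^{k_i-1}dX_i\ .
\label{TRthm}
\eeq
The theorem is formulated for the logarithmic recursion, which is the ordinary
one when $y$ is a polynomial.

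By (\ref{psihat}), the 0A weight has exactly this form, with $\alpha=R$ and
$u_\pm=\mp Re^{\mp i\varphi}$. These two points are distinct when $q\neq0$. The
subtracted term in (\ref{TRthm}) is invariant under a common rescaling of
$X_1,X_2$, so it does not contribute to (\ref{Fg}). Hence $\cF_g=F_g$, that is
\beq
\log\cZ[e^{\hat\psi};\zeta]=\sum_g\zeta^{2g-2}\cF_g\ .
\label{formal}
\eeq
Each Taylor coefficient of $\log Z$ is a polynomial in $1/g_s$ and in finitely
many $G(g_sc)$, $c\in\mathbb Z$. Inserting $\log G\sim\hat\psi$ proves I.

\head{Proof of II}

For $q>0$ we have $0<\varphi<\pi/2$. The integral representation of the digamma
function gives, for fixed $c$ and small $g_s$,
\beq
\log G(g_sc)=\sum_\pm\int_0^{e^{\pm i\varphi}\infty}
\exp\Big(-\frac{e^{\mp i\varphi}s}{g_s}\Big)
\Big(m-e^{\mp mcs}\,\frac{\sinh(ms/2)}{\sinh(s/2)}\Big)\frac{ds}s\ .
\eeq
The function multiplying the first exponential is regular at $s=0$. Its poles
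lie on the imaginary axis, and it grows at most exponentially in a sector around
each ray. So $\log G(g_sc)$ is the Borel sum of its expansion. Borel summation
commutes with products and with exponentiation \cite{Sauzin}, and II follows.
The coefficients are real analytic in $g_s>0$, so their values at small $g_s$
determine them everywhere.

\section{The Partition Function at Finite Coupling}

We now prove III. Put $K=\lfloor R\rfloor$, so that $mK\leq1$. We normalize
$|kT_k|,|k\bar T_k|\leq1$ and study $Z(\theta)$, the partition function at
couplings $\theta^kT_k,\theta^k\bar T_k$. As a formal series,
\beq
\log Z(\theta)=\sum_{d\geq1}\theta^{2d}L_d\ .
\eeq
The main task is to show that $|L_d|\leq C^d/g_s^2$ for all $d$. For $d$ up to a
small multiple of $1/g_s$ this follows by counting surfaces. For larger $d$ we
obtain it from a determinant formula. The letter $C$ denotes constants that
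depend only on $R,\kappa,A$ and may change from line to line.

\head{Bounds on the weight}

For $0\leq a\leq1$ and $|\arg w|<\pi$, the remainder of Stirling's series for
$\log\Gamma(w+a)$ after the term containing $B_p(a)$ is
$-\frac1p\int_0^\infty B_p(\{v-a\})(v+w)^{-p}dv$, where braces denote the
fractional part (\cite{Olver}, chapter 8). Take $p=2n+1$ and use
$|B_p|\leq4\,p!/(2\pi)^p$ on $[0,1]$, together with
$\int_{\mathbb R}|v+w|^{-2n-1}dv\leq2|{\rm Im}\,w|^{-2n}$. For $n\geq1$ this gives
\beq
|c_n|\leq\frac{(2n)!}{(2\pi)^{2n}}\ ,\qquad
\Big|\log\gamma(w)-m\log w-\sum_{j<n}\frac{c_j}{w^{2j}}\Big|
\leq\frac{4\,(2n)!}{(2\pi|{\rm Im}\,w|)^{2n}}\ .
\eeq
Choose $A<A_1<A_2<2\pi$ and set $\rho=\kappa(1-A_2/2\pi)<1$. In the strip
$|{\rm Im}\,u|\leq\rho$ we have $2\pi|{\rm Im}\,w_\pm|\geq A_2\sin\varphi$, so
\beq
|\psi_n|\leq\frac{2\,(2n)!}{(A_2\sin\varphi)^{2n}}\ ,\qquad
\Big|\log G-\psi-\sum_{1\leq j<n}g_s^{2j}\psi_j\Big|
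\leq\frac{8\,(2n)!}{(A_2\mu)^{2n}}\ .
\label{stir}
\eeq
The case $n=1$ shows that, in the whole strip,
\beq
C^{-1}\leq|G(u)|\leq C(1+|u|)^{2m}\ .
\label{growth}
\eeq

\head{Counting surfaces}

A {\it configuration} of degree $d$ consists of a permutation $\sigma\in S_d$
and transpositions $\pi_j=(a_j\,b_j)$, $j=1,\dots,\ell$, with $a_j<b_j$ and
$b_1\leq\dots\leq b_\ell$, which together act transitively. Put
$\sigma'=\sigma\pi_\ell\cdots\pi_1$. Define the genus $h$ by
$2h-2=\ell-\#\sigma-\#\sigma'$, where $\#$ counts cycles. In particular
$\ell\leq2h+2d$.

\vskip0.15cm\noindent
{\bf Lemma.} {\it The genus is a non-negative integer. There is an absolute
constant $C_0\geq1$ such that at most $d!\,C_0^{d+h}d^{2h}$ configurations have
degree $d$ and genus $h$.}
\vskip0.15cm

{\it Proof.} Build a ribbon graph with white vertices $1,\dots,d$ and one black
vertex for each cycle of $\sigma$. Join each white vertex to its cycle by an
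edge, called a spoke, and join $a_j$ to $b_j$ for each $j$. At a black vertex,
order the spokes cyclically by $\sigma$. At a white vertex, put the spoke first
and the other edges in order of increasing $j$. A face boundary that enters the
white vertex $i$ along its spoke next enters a white vertex along a spoke at
$\sigma'(i)$. Every face meets a spoke, so the faces are the cycles of
$\sigma'$. The graph is connected, and by Euler's formula it has genus $h$. It
has $V\leq2d$ vertices and $E\leq3d+2h$ edges.

Call the black end of a spoke, and the end $b_j$ of the $j$-th edge, the upper
end. At each vertex, list the lower ends of the edges whose upper end is there.
The list is ordered by $j$ at a white vertex and cyclically at a black one.
Since the $b_j$ are monotone, these lists determine the order of all the
transpositions, and hence the configuration. In the same way, the lists of a
connected spanning subgraph determine its ribbon structure.

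We use the tree--cotree decomposition \cite{Eppstein}. Choose a spanning tree,
and a spanning tree of the dual graph that does not cross it. Exactly $2h$ edges
belong to neither. Together with the first tree they form a subgraph $\Gamma'$
with a single face. Record the following data.
\begin{itemize}
\item The first tree, as a rooted plane tree with colours and white labels: at
most $8^Vd!$ choices.
\item The positions along its contour of the upper ends of the $2h$ extra
edges: at most $2^{2h+2V}$ choices.
\item The labels of the lower ends of these edges: at most $d^{2h}$ choices.
\item The edges that begin the lists of $\Gamma'$ at the white vertices: at most
$2^E$ choices.
\end{itemize}
These data give the lists of $\Gamma'$, and so $\Gamma'$ itself. The remaining
edges are non-crossing chords in its face. Walking around the face encodes them
by a word of length $2E$ in three letters: pass a side, open a chord, close a
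chord. This gives at most $9^E$ further choices. Multiplying the bounds, and
summing over the possible $V$ and $E$, proves the lemma. \hfill$\Box$

\head{Low orders in the couplings}

Let $f(u)=\sum_jf_ju^j$ be holomorphic on $|u|\leq\rho$, with supremum $\|f\|$.
Let $\Phi_d[f;\zeta]$ be the part of $\zeta^2\log\cZ[f;\zeta]$ of weight $d$ in
$\bar T$, where $\bar T_k$ has weight $k$. It also has weight $d$ in $T$, and
$L_d=g_s^{-2}\Phi_d[G;g_s]$.

We recall the standard expansion of $\Phi_d$ \cite{GGN,GH}. With
$J_b=\sum_{a<b}(a\,b)$, the element $f(\zeta J_d)\cdots f(\zeta J_1)$ of the
group algebra of $S_d$ is central. It acts in the representation $\lambda$ by
$\prod_\Box f(\zeta c(\Box))$. Expand the Schur functions in (\ref{cZ}) in
characters. The resulting weights factorize over orbits, so the logarithm
selects the transitive terms:
\beq
\Phi_d[f;\zeta]=\frac1{d!}\sum_{\rm configurations}\zeta^{2h}\,
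P_\sigma\bar P_{\sigma'}\prod_{b=1}^df_{\ell_b}\ .
\label{hurwitz}
\eeq
Here $\ell_b$ is the number of $j$ with $b_j=b$. The factor $P_\sigma$ is the
product of $kT_k$ over the cycle lengths $k$ of $\sigma$, and $\bar P$ is
defined likewise with $\bar T$. The left side is a polynomial in $1/\zeta$,
$\zeta$ and the $f(\zeta c)$ with $|c|<d$, so (\ref{hurwitz}) is its convergent
expansion for $|\zeta|d\leq\rho$.

Cauchy's inequality gives $|\prod_bf_{\ell_b}|\leq\|f\|^d\rho^{-2h-2d}$. Set
$\delta=\rho/\sqrt{2C_0}$. For $|\zeta|d\leq\delta$ the lemma bounds the sum
over $h$ by a geometric series of ratio $\frac12$. Thus, if
$\|f\|,\|\tilde f\|\leq M$,
\beq
|\Phi_d[f;\zeta]|\leq(CM)^d\ ,\qquad
|\Phi_d[f;\zeta]-\Phi_d[\tilde f;\zeta]|\leq C^dM^{d-1}\|f-\tilde f\|\ .
\label{low}
\eeq
The second bound follows by replacing the $d$ factors $f_{\ell_b}$ one at a
time. Note that (\ref{low}) needs only $|kT_k|,|k\bar T_k|\leq1$ for all $k$.
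It does not require the couplings with $k>K$ to vanish. By (\ref{growth}) we
obtain
\beq
|L_d|\leq C^d/g_s^2\qquad{\rm for}\quad d\leq N:=\lfloor\delta/g_s\rfloor\ .
\label{lowL}
\eeq

\head{The Fredholm determinant}

Let $H(u)=\exp(\sum_{k\leq K}\theta^kT_ku^k/g_s)$. The Schur functions of the
hooks $(a|b)$, $a,b\geq0$, at these couplings are generated by \cite{Mac}
\beq
\sum_{a,b}s_{(a|b)}\,u^a(-v)^b=\frac{H(u)/H(v)-1}{u-v}\ .
\label{hook}
\eeq
Write $\bar s_{(a|b)}$ for the same functions of $\bar T$. Choose square roots
in $\alpha_a^2=\prod_{c=0}^aG(g_sc)$ and $\beta_b^2=\prod_{c=1}^bG(-g_sc)$, and
define
\beq
U_{ab}=\alpha_a\beta_b\,s_{(a|b)}\ ,\qquad
\bar U_{ba}=\alpha_a\beta_b\,\bar s_{(a|b)}\ .
\eeq
Both entries are proportional to $\theta^p$, where $p=a+b+1$. Apply Cauchy's
inequality to (\ref{hook}) at $\theta=1$, on the circles $|u|=r$, $|v|=2r$ with
$r^K=1+g_sp$. This gives
$|s_{(a|b)}|\leq2|\theta|^pe^{C/g_s+Cp}(1+g_sp)^{-p/K}$. By (\ref{growth}),
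$|\alpha_a\beta_b|\leq C^p(1+g_sp)^{mp}$. Since $m\leq1/K$,
\beq
|U_{ab}|,\ |\bar U_{ba}|\leq e^{C/g_s}(C|\theta|)^p\ .
\eeq
This is where we use that the modes are relevant or marginal.

For a matrix, let $\|\cdot\|_1$ be the sum of the absolute values of its
entries. This norm is submultiplicative and dominates the trace norm. There is a
$\theta_0\in(0,1]$, independent of $g_s$, such that
\beq
\|U\|_1,\ \|\bar U\|_1\leq e^{C/g_s}\qquad{\rm for}\quad|\theta|\leq\theta_0\ .
\label{norm}
\eeq
For a diagram with Frobenius coordinates $(a_i|b_i)$, Giambelli's formula reads
$s_\lambda=\det s_{(a_i|b_j)}$, and the product over boxes is
$\prod_i\alpha_{a_i}^2\beta_{b_i}^2$. As in \cite{BO}, the Cauchy--Binet formula
then gives
\beq
Z(\theta)=\det(1+U\bar U)\ .
\label{det}
\eeq
The absolute values of the minors of $U$ sum to at most $e^{\|U\|_1}$, and
likewise for $\bar U$. So (\ref{Z}) converges absolutely for
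$|\theta|\leq\theta_0$.

\head{The resolvent}

Although $Z$ is of size $e^{O(1/g_s^2)}$, the matrices in (\ref{det}) are only
of size $e^{O(1/g_s)}$. An inverse that is correct through order $\theta^N$ will
therefore be accurate enough. Consider the formal series in $\theta$
\beq
\cK=\bar U(1+U\bar U)^{-1}\ ,\qquad\cK_{ba}=O(\theta^{a+b+1})\ ,
\eeq
and let $\cK_N$ be its truncation after order $\theta^N$. This is a finite
matrix. We claim that for some $\theta_1\in(0,\theta_0]$, independent of $g_s$,
\beq
\|\cK_N\|_1\leq e^{C/g_s}\qquad{\rm for}\quad|\theta|\leq\theta_1\ .
\label{claim}
\eeq

To prove this we insert a brane and an antibrane. That is, for all $k\geq1$ we
shift
\beq
\theta^kT_k\ \to\ \theta^kT_k+s\,\frac{\xi^k-\eta^k}k
\label{shift}
\eeq
with $s=g_s$. This multiplies $H(u)$ by $(1-\eta u)/(1-\xi u)$. Write
$H=\sum h_iu^i$ and $1/H=\sum\tilde h_iu^i$. The identity
\beq
\frac{(1-\eta u)(1-\xi v)}{(1-\xi u)(1-\eta v)}
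=1+\frac{(\xi-\eta)(u-v)}{(1-\xi u)(1-\eta v)}
\eeq
and (\ref{hook}) show that $s_{(a|b)}$ changes by $(\xi-\eta)e_a\tilde e_b$,
where
\beq
e_a=\sum_{i\leq a}h_{a-i}\,\xi^i\ ,\qquad
\tilde e_b=(-1)^b\sum_{j\leq b}\tilde h_{b-j}\,\eta^j\ .
\eeq
So $U$ changes by a matrix of rank one. Let $Z'$ be the shifted partition
function. To any finite order in $\theta$ the matrix $\bar U$ is finite, and
(\ref{det}) gives the identity of formal series
\beq
W:=\frac{Z'/Z-1}{\xi-\eta}=\sum_{a,b}\alpha_a\beta_b\,\cK_{ba}\,e_a\tilde e_b\ .
\eeq
With $W=\sum W_{ij}\xi^i\eta^j$, this triangular relation inverts to
\beq
\cK_{ba}=\frac{(-1)^b}{\alpha_a\beta_b}
\sum_{i,j\geq0}\tilde h_i\,h_j\,W_{a+i,\,b+j}\ .
\label{inv}
\eeq
Since $h_i$ and $\tilde h_i$ are proportional to $\theta^i$, only $a+b<N$ and
$i,j\leq N$ are needed for $\cK_N$.

The shift leaves $\theta^k\bar T_k$ unchanged, so the shifted $\Phi_d[G;g_s]$ is
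still $O(\theta^d)$. Through order $\theta^N$ we may therefore replace $Z'/Z$ by
$e^\Delta$, where
\beq
\Delta=\frac1{g_s^2}\sum_{d\leq N}
\Big(\Phi_d[G;g_s]\big|_{s=g_s}-\Phi_d[G;g_s]\big|_{s=0}\Big)\ .
\eeq
This is a polynomial in $\theta,\xi,\eta$ that vanishes at $\xi=\eta$. For
$|s|,|\xi|,|\eta|,|\theta|\leq1$, the right side of (\ref{shift}) is at most
$3^k/k$ in absolute value. By homogeneity and (\ref{low}),
$|\Phi_d|\leq(C|\theta|)^d$ there for $d\leq N$. Choose $\theta_1$ so that this
is at most $2^{-d}$ for $|\theta|\leq\theta_1$. Since $g_s\leq1/\mu\leq1$, the
Schwarz lemma in $s$ gains one power of $g_s$:
\beq
|\Delta|\leq2/g_s\ .
\eeq

By Cauchy's inequality on $|\xi|=1$, $|\eta|=\frac12$, the coefficient of
$\xi^i\eta^j$ in $(e^\Delta-1)/(\xi-\eta)$ is at most $2^{j+2}e^{2/g_s}$. We
also have $|h_i|,|\tilde h_i|\leq e^{K/g_s}$, and
$|\alpha_a\beta_b|^{-1}\leq C^N$ for $a+b<N$ by (\ref{growth}). Insert these
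bounds in (\ref{inv}) and use $N\leq\delta/g_s$. Each entry of $\cK$ then agrees
through order $\theta^N$ with a holomorphic function bounded by $e^{C/g_s}$ on
$|\theta|\leq\theta_1$. Truncating the Taylor series and summing over the
entries costs a power of $N+1$. This proves (\ref{claim}).

\head{Absence of zeros}

As formal series, $(1+U\bar U)(1-U\cK)=1$. Hence
\beq
{\cal E}(\theta)=(1+U\bar U)(1-U\cK_N)-1
\eeq
vanishes to order $N+1>\delta/g_s$ at $\theta=0$. By (\ref{norm}) and
(\ref{claim}) it is holomorphic on $|\theta|\leq\theta_1$, with
$\|{\cal E}\|_1\leq e^{C/g_s}$. The Schwarz lemma gives
\beq
\|{\cal E}(\theta)\|_1\leq\Big(e^C\,|\theta/\theta_1|^{\delta}\Big)^{1/g_s}\ .
\eeq
So there is a $\theta_2\in(0,\theta_1/2]$, independent of $g_s$, such that
$\|{\cal E}\|_1\leq\frac12$ for $|\theta|\leq\theta_2$.

On this disc $1+U\bar U$ has the right inverse $(1-U\cK_N)(1+{\cal E})^{-1}$,
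whose operator norm is at most $e^{C/g_s}$. Since $U\bar U$ is compact, this is
a two-sided inverse. Therefore $Z(\theta)\neq0$, and
\beq
|\partial_\theta\log Z|
=\big|{\rm tr}\,(1+U\bar U)^{-1}\partial_\theta(U\bar U)\big|\leq e^{C/g_s}\ .
\eeq
Cauchy's inequality gives $|L_d|\leq e^{C/g_s}\theta_2^{-2d}$. For $d>N$ we have
$1/g_s<d/\delta$, so this is at most $C^d$. Together with (\ref{lowL}),
\beq
|L_d|\leq C^d/g_s^2\qquad\mbox{for all }d\geq1\ .
\label{all}
\eeq

\head{The remainder}

The case $n=0$ of (\ref{main}) follows from (\ref{all}), so let $n\geq1$. Let
$\cF_{g,d}$ be the part of $\cF_g$ of weight $d$ in $\bar T$. Put
\beq
G_n(u;\zeta)=\exp\Big(\psi+\sum_{1\leq j<n}\zeta^{2j}\psi_j\Big)\ ,\qquad
\zeta_*=\min\Big(\frac{A_1\sin\varphi}{((2n)!)^{1/2n}}\,,\ \frac\delta d\Big)\ .
\eeq
The sequence $((2j)!)^{1/2j}$ is increasing. So for $|\zeta|\leq\zeta_*$ and
$j<n$, (\ref{stir}) gives $|\zeta^{2j}\psi_j|\leq2(A_1/A_2)^{2j}$. Hence
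$\log G_n$ is bounded on $|u|\leq\rho$, uniformly in $n$. By (\ref{low}),
\beq
\chi(\zeta)=\Phi_d[G_n(\cdot\,;\zeta);\zeta]
\eeq
is even, holomorphic and bounded by $C^d$ on $|\zeta|\leq\zeta_*$. By
(\ref{formal}), its coefficient of $\zeta^{2g}$ is $\cF_{g,d}$ for $g<n$. Thus
\beq
|\cF_{g,d}|\leq C^d\,\zeta_*^{-2g}\qquad(g<n)\ .
\label{coef}
\eeq
At fixed $g$ and $n=g+1$, the factor $\zeta_*^{-2g}$ grows polynomially in $d$.
So the series $\cF_g$ all converge on a common neighbourhood of the origin.

Next we show that
\beq
\Big|g_s^2L_d-\sum_{g<n}g_s^{2g}\cF_{g,d}\Big|
\leq(n+2)\,C^d\,(g_s/\zeta_*)^{2n}\ .
\label{rem}
\eeq
If $g_s>\zeta_*$, this follows term by term from (\ref{all}) and (\ref{coef}).
Suppose $g_s\leq\zeta_*$. By the Schwarz lemma, the Taylor remainder of $\chi$
at $\zeta=g_s$ is at most $(n+1)C^d(g_s/\zeta_*)^{2n}$. By (\ref{low}) and
(\ref{stir}),
\beq
|g_s^2L_d-\chi(g_s)|\leq C^d\,\|G-G_n(\cdot\,;g_s)\|
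\leq C^d\frac{(2n)!}{(A_2\mu)^{2n}}\leq C^d(g_s/\zeta_*)^{2n}\ .
\eeq
Adding the two bounds gives (\ref{rem}).

Finally, apply $v^{2n}\leq(2n)!\,e^v$ with $v=A_1d\sin\varphi/\delta$. Since
$\sin\varphi=g_s\mu$, we get
\beq
(g_s/\zeta_*)^{2n}\leq e^{2\pi d/\delta}\,\frac{(2n)!}{(A_1\mu)^{2n}}\ .
\eeq
Also $n+2\leq C(A_1/A)^{2n}$. The right side of (\ref{rem}) is therefore at most
$C^d(2n)!/(A\mu)^{2n}$. Choose $\theta_3\in(0,\theta_2]$ with
$C\theta_3^2\leq\frac12$, multiply by $\theta_3^{2d}$ and sum over $d$. This
proves (\ref{main}) with $\epsilon=\theta_3^K/K$.

\head{Optimality of $2\pi$}

Let $q=0$ and $R>1$. The coefficient of $T_1\bar T_1$ in $g_s^2\log Z$ is
$G(0)$, whose expansion is $\exp\sum_jg_s^{2j}\psi_j(0)$. If (\ref{main}) holds
for some $A$, Cauchy's formula and the limit $g_s\to0$ show that the coefficient
of $g_s^{2n}$ in this expansion is $O((2n)!/A^{2n})$. On the other hand, the
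Fourier series of the Bernoulli polynomials gives
\beq
|\psi_n(0)|=2|c_n|\sim8\sin(\pi/R)\,\frac{(2n-1)!}{(2\pi)^{2n+1}}\ .
\eeq
For a series with such factorial growth, exponentiation does not change the
leading behaviour of the coefficients \cite{Bender}. Hence $A\leq2\pi$. This
completes the proof of III.

\head{Type 0B}

In the formulation of \cite{Yin}, the type 0B partition function with momentum
couplings is a product of two tau functions, one for even and one for odd wave
functions. By the duplication and reflection formulas for $\Gamma$, their
reflection coefficients at $\alpha'=2$ are (\ref{refl}) with $q=-\frac12$ and
$q=\frac12$. This holds up to exponential factors in $E$, which only rescale the
couplings. The bound (\ref{main}) is uniform in $q$, so it applies to each
factor, with $\cos\varphi=\mp g_s/4$. This covers all $R\geq1$, and in
particular the special radius $R=2$ of \cite{INOS,Oz}.

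\head{Scope}

Our statements concern the dependence of the partition function on the momentum
couplings. The factor at zero couplings is known exactly \cite{MS}, and we have
not rederived it from the recursion. The constant $\epsilon$ is not optimized,
and we do not show that (\ref{main}) holds up to the critical coupling. Borel
summability is proved for each correlator, not for the free energy at finite
$T,\bar T$. The super affine theories, and backgrounds with both momentum and
winding, are not treated.

\begin{thebibliography}{99}
\small

\bibitem{INOS} H.~Ita, H.~Nieder, Y.~Oz and T.~Sakai, ``Topological B-model,
matrix models, $\hat c=1$ strings and quiver gauge theories,'' hep-th/0403256.

\bibitem{Oz} Y.~Oz, ``Topological B-model and $\hat c=1$ fermionic strings,''
hep-th/0412298.

\bibitem{HOPY} S.~Hyun, K.~Oh, J.-D.~Park and S.-H.~Yi, ``Topological B-model
and $\hat c=1$ string theory,'' hep-th/0502075.

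\bibitem{ADKMV} M.~Aganagic, R.~Dijkgraaf, A.~Klemm, M.~Mari\~no and C.~Vafa,
``Topological strings and integrable hierarchies,'' hep-th/0312085.

\bibitem{MS} J.~Maldacena and N.~Seiberg, ``Flux-vacua in two dimensional string
theory,'' hep-th/0506141.

\bibitem{DJLOV} U.~Danielsson, N.~Johansson, M.~Larfors, M.~Olsson and M.~Vonk,
``4D black holes and holomorphic factorization of the 0A matrix model,''
hep-th/0506219.

\bibitem{PS} S.~Pasquetti and R.~Schiappa, ``Borel and Stokes nonperturbative
phenomena in topological string theory and $c=1$ matrix models,''
arXiv:0907.4082.

\bibitem{CER} S.~Collier, L.~Eberhardt and V.~A.~Rodriguez, ``$c=1$ strings as a
matrix integral,'' arXiv:2604.06301.

\bibitem{GP} S.~Ghosh and S.~Pal, ``Adding edges to type-0A superstrings I: The
matrix integral,'' arXiv:2612.23221.

\bibitem{AK} S.~Alexandrov and I.~Kostov, ``Time-dependent backgrounds of 2D
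string theory: Non-perturbative effects,'' hep-th/0412223.

\bibitem{AMS} S.~Alexandrov, R.~Mahajan and A.~Sen, ``Instantons in
sine-Liouville theory,'' arXiv:2311.04969.

\bibitem{ABDKS} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and
S.~Shadrin, ``Symplectic duality via log topological recursion,''
arXiv:2405.10720. The logarithmic recursion is introduced by the same authors in
arXiv:2312.16950.

\bibitem{Novak} J.~Novak, ``On the complex asymptotics of the HCIZ and BGW
integrals,'' arXiv:2006.04304; ``Topological expansion of oscillatory BGW and
HCIZ integrals at strong coupling,'' arXiv:2203.10746.

\bibitem{GGN} I.~P.~Goulden, M.~Guay-Paquet and J.~Novak, ``Monotone Hurwitz
numbers and the HCIZ integral,'' arXiv:1107.1015; ``On the convergence of
monotone Hurwitz generating functions,'' arXiv:1602.00641.

\bibitem{hat} M.~R.~Douglas, I.~R.~Klebanov, D.~Kutasov, J.~Maldacena,
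E.~Martinec and N.~Seiberg, ``A new hat for the $c=1$ matrix model,''
hep-th/0307195.

\bibitem{DMP} R.~Dijkgraaf, G.~Moore and R.~Plesser, ``The partition function of
2D string theory,'' hep-th/9208031.

\bibitem{Yin} X.~Yin, ``Matrix models, integrable structures, and T-duality of
type 0 string theory,'' hep-th/0312236.

\bibitem{BKMP} V.~Bouchard, A.~Klemm, M.~Mari\~no and S.~Pasquetti, ``Remodeling
the B-model,'' arXiv:0709.1453.

\bibitem{DV} R.~Dijkgraaf and C.~Vafa, ``Two dimensional Kodaira-Spencer theory
and three dimensional Chern-Simons gravity,'' arXiv:0711.1932.

\bibitem{EO} B.~Eynard and N.~Orantin, ``Invariants of algebraic curves and
topological expansion,'' math-ph/0702045.

\bibitem{BO} A.~Borodin and G.~Olshanski, ``Distributions on partitions, point
processes, and the hypergeometric kernel,'' Commun.\ Math.\ Phys.\ 211 (2000)
335.

\bibitem{Sauzin} D.~Sauzin, ``Introduction to 1-summability and resurgence,''
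arXiv:1405.0356.

\bibitem{Olver} F.~W.~J.~Olver, {\it Asymptotics and Special Functions},
Academic Press, 1974.

\bibitem{Eppstein} D.~Eppstein, ``Dynamic generators of topologically embedded
graphs,'' Proc.\ SODA 2003, 599.

\bibitem{GH} M.~Guay-Paquet and J.~Harnad, ``2D Toda $\tau$-functions as
combinatorial generating functions,'' arXiv:1405.6303.

\bibitem{Mac} I.~G.~Macdonald, {\it Symmetric Functions and Hall Polynomials},
2nd ed., Oxford, 1995, section I.3.

\bibitem{Bender} E.~A.~Bender, ``An asymptotic expansion for the coefficients of
some formal power series,'' J.\ London Math.\ Soc.\ (2) 9 (1975) 451.

\end{thebibliography}

\end{document}
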